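\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\ma}{\mathrm{a}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Kloosterman sums without the Kuznetsov formula]{Kloosterman sums in residue classes without the Kuznetsov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Blomer and Mili\'cevi\'c for sums of Kloosterman sums with an arithmetic weight on the modulus, with its full uniformity. The sum is read off from a single Fourier coefficient of a Poincar\'e series. The Hecke relation and the Casimir equation then reduce this coefficient to a trivial estimate.
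\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Kuznetsov \cite{Ku} that the Kloosterman sums
\[
S(m,n,c)=\sum_{\substack{d\,(c)\\ (d,c)=1}} e\Bigl(\frac{m\bar d+nd}{c}\Bigr)
\]
exhibit cancellation as the modulus $c$ varies. Blomer and Mili\'cevi\'c \cite{BM} showed that this persists, with strong uniformity, if $c$ is confined to a primitive class modulo $q$ or, more generally, weighted by any function $f:(\mathbb Z/q\mathbb Z)^{\ast}\to\mathbb C$. The size of the weight is measured by
\[
\|\widehat f\|_1=\sum_{\chi\,(q)}|\widehat f(\chi)|,\qquad\text{where}\quad
f=\frac1{\phi(q)^{1/2}}\sum_{\chi\,(q)}\widehat f(\chi)\chi .
\]
The purpose of this note is to derive their theorem from the spectral decomposition of $L^2(\Gamma_0(q)\backslash\mathrm{SL}_2(\mathbb R))$ and basic newform theory, without any trace formula.

We call $\theta\geq0$ \emph{admissible} at $\infty$ if all Maa{\ss} cusp forms on congruence subgroups have Laplace eigenvalue at least $1/4-\theta^2$. We call it admissible at a prime $p$ if the Satake parameters at $p$ of all cuspidal newforms of level prime to $p$ are at most $p^\theta$ in absolute value. The value $7/64$ is admissible everywhere \cite{KS}.

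\begin{theorem}\label{main}
Let $m,n,q\in\mathbb N$ and $X\geq\sqrt{mn}$. Let $f:(\mathbb Z/q\mathbb Z)^{\ast}\to\mathbb C$ and $f_\infty\in C_c^\infty((0,\infty))$. If $\theta>0$ is admissible at $\infty$ and at the primes dividing $mn$, then
\begin{equation}\label{thm}
\sum_{(c,q)=1}\frac{S(m,n,c)}{c^{1/2}}f(c)f_\infty\Bigl(\frac cX\Bigr)
\ll_{f_\infty,\theta} X^{1/2+2\theta}\,\|\widehat f\|_1\,\tau(mn)^3\Bigl(\frac q{\phi(q)}\Bigr)^{1/2}.
\end{equation}
If $\theta=0$ is admissible at these places, the same holds with $X^{2\theta}$ replaced by $\log 2X$.
\end{theorem}

Here $\tau$ is the divisor function. The last two factors are $O_\varepsilon((mnq)^\varepsilon)$, so this is \cite[Theorem~1]{BM} in a slightly sharper form. The logarithm at the conjectural endpoint $\theta=0$ is not displayed in \cite{BM}, but it arises in that proof as well; see Section~\ref{endpoint}. The indicator function of a primitive class has $\|\widehat f\|_1=\phi(q)^{1/2}$, which gives the following.

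\begin{cor}
For $(a,q)=1$, and with $m,n,X,f_\infty$ and $\theta>0$ as above,
\[
\sum_{c\equiv a\,(q)}\frac{S(m,n,c)}{c^{1/2}}f_\infty\Bigl(\frac cX\Bigr)\ll_{f_\infty,\theta}X^{1/2+2\theta}q^{1/2}\tau(mn)^3.
\]
\end{cor}

The proof in \cite{BM} converts the weight into twisted Kloosterman sums and applies the Kuznetsov formula. To bound the spectral side it uses estimates for Bessel transforms, an explicit orthonormal basis of oldforms, the Hoffstein--Lockhart bound and a uniform Weyl law. It also computes the Fourier coefficients of the Eisenstein series attached to all singular cusps, and estimates them by the theorems of Siegel and Weil. Drappeau \cite[Lemma~4.3]{Dr} and K{\i}ral and Young \cite[Section~2.3]{KY} simplified the first step: the factor $\chi(c)$ appears by itself for the pair of cusps $\infty,0$. On this route one still needs the Kuznetsov formula and a uniform estimate for its spectral side. The extensions by Steiner \cite{St} and Di Scipio \cite{DS} also rest on formulae of Kuznetsov type.

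We keep the cusps $\infty,0$ and use none of the other tools just listed. For $f=\chi$ and $m=1$, the sum is essentially the $qn$-th Fourier coefficient, at height $1/(qX^2)$, of a Poincar\'e series of bounded Sobolev norm. At height $1/q$ a trivial bound for Fourier coefficients is already of the required strength, since the part of the cusp above this height embeds into the modular curve. Two relations take us there. The Hecke relation lowers the frequency from $qn$ to divisors of $q$ at the cost of $n^\theta$, and it does so for newforms, oldforms and Eisenstein series alike. The Casimir equation then raises the height at the cost of $(X^2/n)^\theta$. No individual automorphic form has to be normalized or counted.

Several of these ideas have a history. Poincar\'e series built from test functions in Bruhat coordinates were used by Cogdell and Piatetski-Shapiro \cite{CPS} to derive the Kuznetsov formula. Treating the Casimir equation as an inhomogeneous ordinary differential equation is the method of Ratner \cite{Ra} and Burger \cite{Bu}. For the use of Sobolev norms to control periods and spectral sums, see Venkatesh \cite{Ve} and Blomer and Harcos \cite{BH1}. Grimmelt and Merikoski \cite{GM} bypass the Kuznetsov formula in a similar spirit when counting solutions of determinant equations.

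From now on, implied constants depend at most on $f_\infty$ and $\theta$, and $\theta>0$ unless stated otherwise.

\section{Encoding of the weights in a Poincar\'e series}\label{encoding}

Put $V(x)=x^{-1/2}f_\infty(x)$. For a character $\chi$ modulo $q$, primitive or not, let
\[
\Sigma_\chi(n,X)=\sum_{c\geq1}\chi(c)S(1,n,c)V(c/X).
\]
We use Selberg's identity $S(m,n,c)=\sum_{d\mid(m,n,c)}d\,S(1,mn/d^2,c/d)$; see \cite{Ku}, or \cite{Ma,Xi} for elementary proofs. It shows that the left hand side of \eqref{thm} equals
\[
\frac1{(\phi(q)X)^{1/2}}\sum_{\chi\,(q)}\widehat f(\chi)\sum_{d\mid(m,n)}d\,\chi(d)\,\Sigma_\chi\Bigl(\frac{mn}{d^2},\frac Xd\Bigr).
\]
It is therefore enough to show that
\begin{equation}\label{goal}
\Sigma_\chi(n,X)\ll q^{1/2}X^{1+2\theta}\tau(n)^2\qquad(1\leq n\leq X^2)
\end{equation}
whenever $\theta$ is admissible at $\infty$ and at the primes dividing $n$.

Let $G=\mathrm{SL}_2(\mathbb R)$, $K=\mathrm{SO}(2)$ and $\Gamma=\Gamma_0(q)$. For $\gamma\in\Gamma$ let $\chi(\gamma)$ be the value of $\chi$ at the lower right entry. We write
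\[
\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ma(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&-q^{-1/2}\\q^{1/2}&0\end{pmatrix},
\]
and $\Gamma_\infty=\nn(\mathbb Z)$. In the coordinates $g=\nn(x)\ma(y)k$ we use the Haar measure $y^{-2}dx\,dy\,dk$, where $K$ has mass $1$. Let $\cH$ be the Hilbert space of functions on $G$ that satisfy $F(\gamma g)=\chi(\gamma)F(g)$ for $\gamma\in\Gamma$ and are square-integrable on $\Gamma\backslash G$. The matrices
\[
H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
act by differentiation on the right. Put $\cS_j(F)=\sum_{\cD}\|\cD F\|$, where $\cD$ runs over the monomials of degree at most $j$ in $H,E_\pm$. Let $\cH^\infty$ consist of the smooth $F\in\cH$ for which all these norms are finite. For $\ell\in\mathbb N$ and $u>0$ we normalize the Fourier coefficients by
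\begin{equation}\label{defW}
W_F(\ell,u)=\ell^{1/2}\int_0^1F\bigl(\nn(x)\ma(u/\ell)\bigr)e(-\ell x)\,dx.
\end{equation}

Fix a smooth function $\eta\geq0$ of integral $1$ supported in $[-1/6,1/6]$. Its Fourier transform $\widehat\eta(u)=\int\eta(x)e(-ux)\,dx$ has real part at least $1/2$ for $|u|\leq1$. Define a smooth function $\Phi$ on $G$ by
\[
\Phi\begin{pmatrix}A&B\\C&D\end{pmatrix}=e(A/C)\,V(C)\,\eta(D/C)\quad\text{if }C>0,
\]
and $\Phi=0$ if $C\leq0$. Then $\Phi(\nn(x)g)=e(x)\Phi(g)$, and we can form the locally finite sum
\[
P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(\gamma)\Phi(\gamma\sigma g).
\]
Conjugation by $\sigma$ preserves $\Gamma$ and interchanges the diagonal entries, so $P(\gamma g)=\chi(\gamma)P(g)$.

The cosets correspond to the bottom rows $(-qd,c)$ with $(c,qd)=1$. For such a coset we have $\chi(\gamma)=\chi(c)$ and $\gamma\sigma=q^{1/2}\left(\begin{smallmatrix}a&\ast\\c&d\end{smallmatrix}\right)$ with $aqd\equiv1\pmod c$. Hence
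\[
P(\nn(x)\ma(y))=\sum_{\substack{c\geq1\\(c,q)=1}}\chi(c)V(c\sqrt{qy})\sum_{\substack{d\in\mathbb Z\\(d,c)=1}}e\Bigl(\frac{\overline{qd}}c\Bigr)\eta\Bigl(\frac{x+d/c}y\Bigr).
\]
We integrate against $e(-qnx)$ over $[0,1]$ and split $d$ into classes modulo $c$. The inner sum becomes $y\,\widehat\eta(qny)S(\bar q,qn,c)=y\,\widehat\eta(qny)S(1,n,c)$. Choosing $y=1/(qX^2)$, we arrive at the identity
\begin{equation}\label{identity}
\Sigma_\chi(n,X)=\frac{q^{1/2}X}{u^{1/2}\,\widehat\eta(u)}\,W_P(qn,u),\qquad u=\frac n{X^2}\leq1.
\end{equation}

All the uniformity in $q$ comes from the following lemma. It amounts to counting lattice points in a disc, and we defer its proof to Section~\ref{lemmaproof}.

\begin{lemma}\label{trivial}
\textup{(a)} We have $P\in\cH^\infty$ and $\cS_3(P)\ll1$.

\textup{(b)} For $F\in\cH^\infty$, $\ell\in\mathbb N$ and $u>0$ we have $W_F(\ell,u)\ll(u+\ell/q)^{1/2}\cS_2(F)$.
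\end{lemma}

In the next two sections we upgrade part (b) to
\begin{equation}\label{claim}
W_F(qn,u)\ll\tau(n)^2\,n^\theta\,u^{1/2-\theta}\,\cS_3(F)\qquad(F\in\cH^\infty,\ 0<u\leq1).
\end{equation}
Since $n/u=X^2$ in \eqref{identity}, the case $F=P$ together with part (a) gives \eqref{goal}, and hence \eqref{thm}.

\section{Fourier coefficients and the spectral decomposition}\label{spectral}

We recall the standard facts that we need. They are due to Gelbart and Jacquet \cite{GJ} and Casselman \cite{Ca} in this generality, and are collected in \cite[Sections~2.2--2.5]{BH2}. For the Eisenstein series see also \cite{Yo}.

The orthogonal complement $\cH_0$ of the constant functions in $\cH$ is, as a unitary representation of $G$, a direct integral $\int^{\oplus}\cH_\varpi\,d\varpi$. Here $\varpi$ runs over the cuspidal and the unitary Eisenstein representations of $\mathrm{GL}_2$ with nebentypus $\chi$ and conductor dividing $q$. The measure is the counting measure on the former, and a multiple of Lebesgue measure on the finitely many half-lines formed by the latter.

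We call $F\in\cH_0$ a \emph{packet} if it is $K$-finite and involves only finitely many cuspidal $\varpi$ and a bounded part of the Eisenstein spectrum. Thus a packet is a finite sum of cusp forms and of integrals of Eisenstein series against compactly supported $L^2$-functions. It lies in $\cH^\infty$, its components $F_\varpi$ are $K$-finite automorphic forms, and $F=\int F_\varpi\,d\varpi$ converges absolutely and locally uniformly. Each $\cD F$ is again a packet, with components $\cD F_\varpi$.

The $K$-finite forms $\varphi\in\cH_\varpi$ have the following properties.

\smallskip
(A) The Casimir operator $H^2-H+E_+E_-$ acts on them by a scalar $\nu^2-1/4$. Either $|\Re\nu|\leq\theta$, or $\varpi$ comes from a holomorphic cusp form of weight $k\geq2$. In the latter case $\nu=(k-1)/2$, and $W_\varphi(\ell,u)$ is $u^{k/2}e^{-2\pi u}$ times a polynomial in $u$.

\smallskip
(B) Each $\varphi$ is a linear combination of shifts $g\mapsto\varphi^\ast(\ma(b)g)$ with $b\mid q$, where the $\varphi^\ast$ are newforms of $\varpi$ of various weights. These satisfy $W_{\varphi^\ast}(\ell,u)=\lambda_\varpi(\ell)W_{\varphi^\ast}(1,u)$ for all $\ell\in\mathbb N$. For all $r,n\in\mathbb N$ the Hecke eigenvalues obey
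\begin{equation}\label{hecke}
\lambda_\varpi(rn)=\sum_{d\mid(r,n)}\mu(d)\chi_\varpi(d)\lambda_\varpi(r/d)\lambda_\varpi(n/d),
\end{equation}
where $\chi_\varpi$ is the nebentypus, regarded modulo the conductor of $\varpi$.

\smallskip
(C) If $\theta$ is admissible at the primes dividing $n$, then $|\lambda_\varpi(n)|\leq\tau(n)n^\theta$. This includes the classical fact that $|\lambda_\varpi(p)|\leq1$ when $p$ divides the conductor. For Eisenstein series one has $|\lambda_\varpi(n)|\leq\tau(n)$.

\smallskip
Lemma~\ref{trivial}(b) automatically bounds all spectral components at once. Let $F$ be a packet, and fix $\ell$ and $u$. Choose a measurable function $h$ of modulus $1$ such that $h(\varpi)W_{F_\varpi}(\ell,u)\geq0$. The packet $\int h(\varpi)F_\varpi\,d\varpi$ has the same Sobolev norms as $F$, by Plancherel's theorem. Applying the lemma to it, we obtain
\begin{equation}\label{L1}
\int|W_{F_\varpi}(\ell,u)|\,d\varpi\ll\cS_2(F)\qquad(1\leq\ell\leq q,\ 0<u\leq1).
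\end{equation}

\section{Application of the Hecke and Casimir relations}\label{application}

We now prove \eqref{claim}. Removing the constant component of $F$ does not change $W_F$ and does not increase $\cS_3(F)$, so let $F\in\cH_0\cap\cH^\infty$. Spectral truncations commute with $G$, and hence converge to $F$ in every $\cS_j$. The $K$-Fourier series of a smooth vector also converges in every $\cS_j$. Thus $F$ is an $\cS_3$-limit of packets. By Lemma~\ref{trivial}(b) both sides of \eqref{claim} are continuous for $\cS_3$, so we may assume that $F$ is a packet.

We first lower the frequency. Every $K$-finite $\varphi\in\cH_\varpi$ satisfies
\begin{equation}\label{lower}
W_\varphi(qn,u)=\sum_{d\mid(q,n)}\mu(d)\chi_\varpi(d)\lambda_\varpi(n/d)\,W_\varphi(q/d,u).
\end{equation}
Indeed, by (B) and linearity we may take $\varphi(g)=\varphi^\ast(\ma(b)g)$ with $b\mid q$. Then $W_\varphi(\ell,u)=b^{1/2}\lambda_\varpi(\ell/b)W_{\varphi^\ast}(1,u)$, where $\lambda_\varpi$ vanishes at non-integers, and \eqref{lower} is \eqref{hecke} with $r=q/b$. From \eqref{lower} and (C) we conclude that
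\begin{equation}\label{step1}
|W_F(qn,u)|\leq\tau(n)n^\theta\sum_{d\mid(q,n)}\int|W_{F_\varpi}(q/d,u)|\,d\varpi.
\end{equation}

Next we raise the height. Fix $\ell\leq q$. At the points $\nn(x)\ma(y)$ we have $H=y\partial_y$ and $E_+=y\partial_x$. Hence \eqref{defW} gives $W_{H\varphi}=u\partial_uW_\varphi$ and $W_{E_+\varphi}=2\pi iuW_\varphi$, and (A) becomes
\[
\bigl((u\partial_u-\tfrac12)^2-\nu^2\bigr)W_\varphi=-2\pi iu\,W_{E_-\varphi}.
\]
In other words, $w''-\nu^2w=\rho$, where
\[
w(t)=e^{t/2}W_\varphi(\ell,e^{-t}),\qquad \rho(t)=-2\pi i\,e^{-t/2}W_{E_-\varphi}(\ell,e^{-t})\qquad(t\geq0).
\]
We claim that
\begin{equation}\label{ode}
|w(t)|\leq\bigl(1+\min(t,\theta^{-1})\bigr)e^{\theta t}\Bigl(|w(0)|+|w'(0)|+\int_0^\infty|\rho(s)|\,ds\Bigr).
\end{equation}
If $|\Re\nu|\leq\theta$, we use the formula
\[
w(t)=w(0)\cosh\nu t+w'(0)\frac{\sinh\nu t}\nu+\int_0^t\frac{\sinh\nu(t-s)}\nu\rho(s)\,ds,
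\]
interpreted as a limit if $\nu=0$. Here $|\cosh\nu t|\leq e^{\theta t}$, and by integration $|\nu^{-1}\sinh\nu t|\leq\min(t,\theta^{-1})e^{\theta t}$. This gives \eqref{ode}. In the holomorphic case, (A) shows that $\nu\geq1/2$, that $w$ is bounded and that $\rho$ is integrable. Then
\[
w(t)=w(0)e^{-\nu t}-\int_0^\infty\frac{e^{-\nu|t-s|}-e^{-\nu(t+s)}}{2\nu}\rho(s)\,ds,
\]
because both sides are bounded solutions of the differential equation with the same value at $0$. The kernel lies in $[0,1]$, and \eqref{ode} follows again.

Now take $\varphi=F_\varpi$ and integrate \eqref{ode} over $\varpi$. We have $w(0)=W_\varphi(\ell,1)$ and $w'(0)=\frac12W_\varphi(\ell,1)-W_{H\varphi}(\ell,1)$. By \eqref{L1}, applied to $F$, $HF$ and $E_-F$, the integral of the last factor in \eqref{ode} is
\[
\ll\cS_2(F)+\cS_2(HF)+\cS_2(E_-F)\int_0^\infty e^{-s/2}\,ds\ll\cS_3(F).
\]
With $u=e^{-t}$ this says that
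\begin{equation}\label{step2}
\int|W_{F_\varpi}(\ell,u)|\,d\varpi\ll u^{1/2-\theta}\cS_3(F)\qquad(1\leq\ell\leq q,\ 0<u\leq1).
\end{equation}
Inserting \eqref{step2} into \eqref{step1} yields \eqref{claim}.

If $\theta=0$, the only change is that the first factor in \eqref{ode} is $1+t$. For the value of $u$ in \eqref{identity} this is at most $1+2\log X$. Both assertions of Theorem~\ref{main} are thus reduced to Lemma~\ref{trivial}.

\section{Proof of Lemma~\ref{trivial}}\label{lemmaproof}

For $Y>0$ let $N_Y(g)$ be the number of $\gamma\in\Gamma_\infty\backslash\Gamma$ with $\Im(\gamma gi)\geq Y$. We need the familiar bound (cf.\ \cite[Lemma~2.10]{Iw})
\begin{equation}\label{count}
N_Y(g)\leq2+\frac{2\pi}{qY}.
\end{equation}
To see this, put $z=gi$ and attach the point $cz+d$ to the coset with bottom row $(c,d)$. The points being counted belong to the lattice $qz\mathbb Z+\mathbb Z$ of covolume $q\Im z$, and to the disc about $0$ of area $\pi\Im z/Y$. They lie on distinct rays from $0$ and come in opposite pairs. If there are more than two, then neighbouring points form with $0$ a total of $N_Y(g)$ non-overlapping triangles in the disc, each of area at least $\frac12q\Im z$. This proves \eqref{count}.

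(a) Each $|\cD\Phi|$ is a continuous, compactly supported function of the bottom row $(C,D)$. It is therefore bounded, and it vanishes unless $\Im(gi)=(C^2+D^2)^{-1}\geq Y$, where $Y>0$ depends only on $V$. Hence $\cD P(g)\ll_{\cD}N_Y(\sigma g)$. Since $\sigma$ normalizes $\Gamma$, the bound \eqref{count} and unfolding give
\[
\|\cD P\|^2\ll_{\cD}\int_{\Gamma\backslash G}N_Y(g)^2\,dg\ll\int_{\Gamma\backslash G}N_Y(g)\,dg=\frac1Y\ll1 .
\]

(b) Put $y=u/\ell$ and $\kk(\alpha)=\exp(\alpha(E_+-E_-))\in K$. The one-dimensional Sobolev inequality, applied in each of two variables, shows that
\[
|F(\nn(x)\ma(y))|^2\ll\sum_{j_1,j_2\in\{0,1\}}\int_0^1\!\!\int_0^{2\pi}\bigl|\partial_v^{j_1}\partial_\alpha^{j_2}F\bigl(\nn(x)\ma(ye^v)\kk(\alpha)\bigr)\bigr|^2\,d\alpha\,dv .
\]
Here $\partial_\alpha$ acts as $E_+-E_-$, and $\partial_v$ acts as $\kk(\alpha)^{-1}H\kk(\alpha)$, which is a combination of $H,E_\pm$ with bounded coefficients. On this region $dx\,dv\,d\alpha\asymp y\,dg$. Integrating over $x\in[0,1]$, folding onto $\Gamma\backslash G$ and using \eqref{count}, we obtain
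\[
\int_0^1|F(\nn(x)\ma(y))|^2\,dx\ll y\sum_{\deg\cD\leq2}\int_{\Gamma\backslash G}N_y(g)|\cD F(g)|^2\,dg\ll\Bigl(y+\frac1q\Bigr)\cS_2(F)^2 .
\]
By the Cauchy--Schwarz inequality, $|W_F(\ell,u)|^2$ is at most $\ell$ times the left hand side. This proves the lemma, and with it Theorem~\ref{main}. \qed

\section{A remark on the case $\theta=0$}\label{endpoint}

The logarithm in Theorem~\ref{main} is not an artefact of our method. Since nothing above depends on this, we only sketch the reason. In the Kuznetsov formula for an even character, the Bessel kernel belonging to the eigenvalue $1/4$ is a multiple of $Y_0(x)\sim\frac2\pi\log x$. The estimate \cite[(4.4)]{BM} therefore needs either $\theta>0$ or the same logarithm.

Moreover, the eigenvalue $1/4$ does occur. For $q=229$ and $\chi$ the Legendre symbol, a cubic class group character of $\mathbb Q(\sqrt{229})$ provides such a cusp form. If $\theta=0$ is admissible at $\infty$, each of the other kernels is bounded near $0$. The formula for the cusps $\infty,0$ \cite[Lemmas~4.3--4.5]{Dr} then gives
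\[
\lim_{X\to\infty}\frac{\Sigma_\chi(n,X)}{X\log X}=\sum_{\varpi}\kappa_\varpi\lambda_\varpi(n)\int_0^\infty V(x)\,dx,
\]
where the sum runs over the cuspidal $\varpi$ with $\nu=0$. The constants $\kappa_\varpi$ are non-zero, because all these forms are new and $|\lambda_\varpi(q)|=1$. Distinct systems of Hecke eigenvalues are linearly independent, so the limit is non-zero for suitable $n$ and $V$.

\end{document}
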